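# Ends of flat fronts in hyperbolic 3-space without regularity or finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kokubu, Rossman, Umehara and Yamada showed that an incomplete, weakly complete end of a flat front in $H^3$ has cycloidal slices, provided it is regular and of finite type. They also determined when such an end is embedded. We treat all ends with meromorphic data. This class contains every regular end, every end of finite type, and ends that are neither. The new limit shapes include sinusoidal spirals, ideal polygons and involutes of circles, at logarithmic scales. We classify the embedded ends in the whole class.

## 1. Introduction

### Setting

We use the upper half-space $H^3=\{(\zeta,h)\in\mathbb C\times\mathbb R_+\}$ and put $L=\log(1/h)$. An *end* is the germ at $0$ of a flat front $f:\mathbb D^*=\{0<|z|<1\}\to H^3$, with its canonical complex structure. By [GMM, KUY], $f$ has a holomorphic $SL_2(\mathbb C)$-valued lift on the universal cover:
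$$\mathcal E=\begin{pmatrix}A&B\\C&D\end{pmatrix},\quad \mathcal E^{-1}d\mathcal E=\begin{pmatrix}0&\theta\\ \omega&0\end{pmatrix},\quad \frac1h=|C|^2+|D|^2,\quad \frac\zeta h=A\bar C+B\bar D .$$
The Gauss maps $G=A/C$ and $G_*=B/D$, the Hopf differential $Q=\omega\theta$, and $|\omega|,|\theta|$ are single-valued. Put
$$\Phi=\tfrac12\log(\omega/\theta),\qquad \varphi=\operatorname{Re}\Phi .$$
The singular set is $\{\varphi=0\}$.

All ends are assumed *weakly complete*: the metric $|\omega|^2+|\theta|^2$ is complete at $0$. We exclude ends contained in a horosphere or a geodesic, so $Q\not\equiv0$ and $\varphi\not\equiv0$. An end is

- *regular* if $G$ and $G_*$ are meromorphic at $0$; the smaller of their local degrees is its *multiplicity* $m$;
- of *finite type* if $|\omega|^2+|\theta|^2$ has finite total curvature near $0$, and of *infinite type* otherwise;
- *embedded* if it is injective near $0$.

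By [KRUY1, §3], finite type means that $Q$ is meromorphic at $0$ and $d\Phi$ has at most a simple pole. Also, an end is *complete* exactly when it has finite type and its singular points do not accumulate at $0$. When $d\Phi\not\equiv 0$ is meromorphic, put $n=|1+\operatorname{ord}_0d\Phi|$.

### Previous results

Complete regular ends are asymptotic to covers of rotational ends, and are embedded exactly when $m=1$ [GMM, KUY].

The main theorem of [KRUY2, Theorem B] concerns incomplete ends that are **regular and of finite type**. They have $2n$ cuspidal edges, with $n\ne m$. Their horizontal slices, divided by $h^{1+n/m}$, converge to the cycloid
$$\tfrac1m\big[(m+n)e^{i(m-n)t}+(m-n)e^{i(m+n)t}\big].$$
They are embedded exactly when $|m-n|=1$.

Corro, Martínez and Milán [CMM, Theorem 5.1], following Z. Yu's work on constant mean curvature one surfaces, proved that *complete* irregular ends are not embedded. Irregular singular points of hyperbolic Schwarz maps, where $\omega=dx$ and $\theta$ is rational, were studied in [SY, KSY]. Those data have finite type. For ends of infinite type I know of examples, such as the peach front [KRUY1], but of no general asymptotic theorem.

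### New results

Call an end **tame** if $Q$ and $d\Phi$ are meromorphic at $0$. Every end of finite type is tame, and so is every regular end (§2). Put $d\tau=2\sqrt Q$ and $\eta=\operatorname{Im}(d\Phi/d\tau)$.

**Theorem 1.** Near $0$, the singular set of an incomplete tame end consists of exactly $2n$ arcs tending to $0$, with equally spaced limiting directions. Each arc is either a cuspidal edge or is mapped to a point.

**Theorem 2 (regular ends of infinite type).** Let $f$ be regular and of infinite type. After an isometry, $f\to(0,0)$, and for small $h$ the slice at height $h$ is a closed curve
$$\zeta_h(t)=L^{-m/n}\big(e^{imt}|\cos nt|^{m/n}+o(1)\big),$$
uniformly in $t\in\mathbb R/2\pi\mathbb Z$. The limit is a sinusoidal spiral with $2n$ petals, counted with multiplicity. All $2n$ singular arcs are cuspidal edges, and along them $|\zeta|\sim(nh/m)^{m/(m+n)}$.

Together with [KRUY2], this describes every regular end.

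For a tame irregular end, we will see that the Schwarzian derivative $S(G)=-2q\,dz^2$ has a pole of order $N+2$ with $N\ge2$. Put $w=2\int\sqrt q\,dz$ and scale $z$ so that $w\sim z^{-N/2}$. On the universal cover let $\psi=-\frac N2\arg z$, and for $j\in\mathbb Z$ define
$$V_j=\{|\psi-j\pi|<\tfrac\pi2\},\qquad S_j=\{|\psi-j\pi-\tfrac\pi2|<\pi\}\supset V_j\cup V_{j+1}.$$
On $S_j$ we write $w$ for $(-1)^jw$, so that $V_j$ corresponds asymptotically to $|\arg w|<\pi/2$. Estimates on a sector are meant as $z\to0$, uniformly on closed subsectors.

**Theorem 3 (irregular ends).** Let $f$ be tame and irregular. There are points $P_j\in\partial H^3$, with $P_{j+N}=P_j\ne P_{j+1}$, such that $f\to P_j$ in $V_j$. After a suitable isometry sending $P_j$ to $0$ and $P_{j+1}$ to $\infty$, the following hold on $S_j$.

**(a)** If $f$ has finite type, then
$$\zeta=e^{-w}(\tanh\varphi+o(1)),\qquad h=e^{-\operatorname{Re}w}\operatorname{sech}\varphi\,(1+o(1)).$$
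Let $\varphi_0=\lim_{z\to0}\varphi$. If $\varphi_0=\pm\infty$, the end is proper and accumulates at every point of $\partial H^3$. Otherwise its accumulation set in $H^3$ is exactly the union of the cylinders of radius $|\varphi_0|$ about the geodesics $P_iP_{i+1}$.

**(b)** If $f$ has finite type and is incomplete, its accumulation set in $H^3$ is the ideal polygon $P_1\cdots P_N$. With $\beta=2n/N$ and a constant $c\neq0$,
$$\operatorname{Re}w=L+o(1),\qquad \zeta/h=e^{-i\operatorname{Im}w}\operatorname{Re}(cw^{-\beta})+o(|w|^{-\beta}).$$

**(c)** If $f$ has infinite type, write $\Phi\sim cw^\gamma$, where $\gamma=2n/N$. Then $L=\operatorname{Re}w+|\varphi|+O(\log|w|)$. For a sufficiently large constant $\Lambda$, on the set $|\varphi|\ge\Lambda\log|w|$, the function $R=\log(|\zeta|/h)$ and a branch $Z$ of $-\log\zeta$ satisfy
$$Z=w+O(\log|w|),\qquad dZ=dw+o(|dw|),\qquad R=|\varphi|+O(\log|w|).$$
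There the end is thus a multigraph $h=|\zeta|\exp\big(-|\operatorname{Re}(cZ^\gamma)|+o(|Z|^\gamma)\big)$.

**(d)** Suppose $d\Phi/dw\to\kappa\in(-1,1)$. This holds with $\kappa=0$ in (b), and in (c) when $\gamma<1$. Let $p\to0$ along a cuspidal edge. The slice through $p$ has a parametrization $\zeta_p(t)$, with $t=0$ at $p$, such that
$$\frac{\zeta_p(t)-\zeta_p(0)}{\lambda_p}\longrightarrow e^{-it}(1+it)-1\quad\text{in }C^1_{\rm loc}(\mathbb R),$$
where $|\lambda_p|=(1-\kappa^2)h(p)|\eta(p)|$. The limit is the involute of a circle. In case (b), if $\arg w\to\psi_0\in(-\frac\pi2,\frac\pi2)$ along the edge, then
$$|\lambda_p|\sim\beta|c|(\cos\psi_0)^{2+\beta}\,hL^{-1-\beta}.$$

**Theorem 4 (embedded ends).** A tame end is embedded if and only if it is regular and one of the following holds:

1. it is complete and $m=1$;
2. it is incomplete, of finite type, and $|m-n|=1$;
3. it is of infinite type and $m=1$, with $n\geq1$ arbitrary.

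For regular ends of finite type, Theorem 4 consists of the results quoted above. Case 3 and the exclusion of all incomplete irregular tame ends are new.

The points $P_j$ are the classical asymptotic values of $G$ at a higher-order pole of its Schwarzian; see for example [GM]. I claim no novelty for their existence, or for the leading-order formulas in (a), which may overlap with [SY, KSY].

## 2. Basic formulas and the singular set

Where $CD\ne0$, put
$$W=x+iy=\log(2CD),\qquad U=u+iv=\log(C/D),\qquad T=\tanh u,$$
$$M=\tfrac12(G+G_*),\qquad \Delta=\tfrac12(G-G_*)=e^{-W},\qquad K=M/\Delta,\qquad k=dU/dW.$$
We have $dC=D\omega$, $dD=C\theta$, $dG=-\omega/C^2$ and $dG_*=\theta/D^2$. These give the following form of the representation formula:
$$\zeta=M+\Delta T=e^{-W}(K+T),\qquad h=|\Delta|\operatorname{sech}u,\qquad dM=-\Delta\,dU, \tag{1}$$
$$\omega=\tfrac12e^{U}(dW+dU),\qquad \theta=\tfrac12e^{-U}(dW-dU).$$
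Consequently, with suitable branches,
$$4Q=(1-k^2)\,dW^2,\qquad \Phi=U+\tfrac12\log\frac{1+k}{1-k},\qquad k=K-K_W. \tag{2}$$
Differentiating (1) gives
$$e^{iy}d\zeta=\sinh u\,dh-ih\cosh u\,(dv+T\,dy). \tag{3}$$

For a regular end, $dW=-d\Delta/\Delta$ and $dU=-dM/\Delta$ are meromorphic. So regular ends are tame.

**Proof of Theorem 1.** The residue of $d\Phi$ is real, because $\varphi$ is single-valued. For an incomplete end, either
$$\varphi=\operatorname{Re}(z^nF(z))\qquad\text{or}\qquad \varphi=\operatorname{Re}(z^{-n}F(z))+\mu\log|z|,$$
where $n\ge1$, $\mu\in\mathbb R$, and $F$ is holomorphic with $F(0)\neq0$.

Write $z=re^{it}$, multiply $\varphi$ by $r^{-n}$ or $r^n$ respectively, and treat $r^n\log r$ as an independent variable. By the analytic implicit function theorem, $\{\varphi=0\}$ consists of $2n$ arcs $t=t_l(r,r^n\log r)$. The functions $t_l$ are real analytic at $(0,0)$, and their values there are equally spaced.

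The function $d\Phi/d\tau$ is meromorphic in $z^{1/2}$. So on each arc, $\eta$ is a power of $r$ times a convergent power series in $r^{1/2}$ and $r^n\log r$. Distinct monomials in these variables have distinct orders of magnitude. Hence on each arc
$$\eta\equiv0\qquad\text{or}\qquad \eta\sim c_0\,r^a|\log r|^b\quad(c_0\ne0). \tag{4}$$

By [KRSUY, Theorem 1.1], a singular point is a cuspidal edge exactly when $\eta\neq0$ there. With $\tau=\tau_1+i\tau_2$, the first fundamental form is
$$|\omega+\bar\theta|^2=\cosh^2\!\varphi\,d\tau_1^2+\sinh^2\!\varphi\,d\tau_2^2, \tag{5}$$
and $\partial\varphi/\partial\tau_2=-\eta$. If $\eta\equiv0$ on an arc, that arc is tangent to the null direction $\partial/\partial\tau_2$, so $f$ is constant on it. ∎

## 3. Regular ends of infinite type

**Proof of Theorem 2.** After an isometry, $G(0)$ and $G_*(0)$ are finite. If they were different, then $W$, $U$, $\omega$ and $\theta$ would extend holomorphically across $0$, contradicting weak completeness. So we may assume $M(0)=\Delta(0)=0$. Then $f\to(0,0)$ by (1).

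By (2), $d\Phi-dU$ has at most a simple pole. So $dU$ has a pole of order $n+1$, and its residue $\mu$ is real. Rescaling $z$ and applying an isometry $(\zeta,h)\mapsto(\lambda\zeta,|\lambda|h)$, we obtain
$$U=z^{-n}F(z)+\mu\log z,\qquad M=z^m(1+O(z)),\qquad \Delta=\tfrac mnz^{m+n}(1+O(z)),$$
with $F$ holomorphic and $F(0)=1$. Here $m$ is the multiplicity, since $G,G_*=M\pm\Delta$.

Define
$$\xi=re^{it}=z\,\big(F(z)+\mu z^n\log|z|\big)^{-1/n}.$$
This is a $C^1$ coordinate near $0$, with $d\xi=dz$ at $0$. In it we have exactly $u=r^{-n}\cos nt$. Therefore
$$r\,\partial_r\log h=m+n+o(1)+nu\tanh u>0$$
for small $r$. Each sufficiently low level set of $h$ is thus a graph $r=r(h,t)$, and $r\to0$ uniformly as $h\to0$. By (1),
$$L=r^{-n}|\cos nt|+(m+n)\log(1/r)+O(1).$$
Hence $Lr^n=|\cos nt|+o(1)$ uniformly. Since $\zeta=\xi^m(1+o(1))$, the formula for the slices follows.

We have $k\to\infty$ and $\Phi_W\sim k$. So (2) gives $(d\Phi/d\tau)^2\to-1$, and every singular arc is a cuspidal edge. It also gives $\varphi=u+o(1)$. On the singular arcs, therefore, $h\sim|\Delta|\sim\frac mn|\zeta|^{(m+n)/m}$. ∎

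**Proposition 5.** A regular end of infinite type is embedded if and only if $m=1$.

*Proof.* Each low slice winds $m$ times around $\zeta=0$, so it is not simple if $m\ge2$.

Let $m=1$ and use $z=M$ as coordinate. Suppose $f(z_l)=f(z_l')$, where $z_l\ne z_l'$ and both tend to $0$. By (1),
$$|z_l-z_l'|\le|\Delta(z_l)|+|\Delta(z_l')|.$$
Since $\Delta=O(z^2)$, it follows that $z_l'/z_l\to1$. With $\Delta_l=\Delta(z_l)$, we get $|z_l-z'_l|\le3|\Delta_l|$ for large $l$.

Substitute $z=z_l-\Delta_ls$ and apply the isometry $(\zeta,h)\mapsto((\zeta-z_l)/\Delta_l,\,h/|\Delta_l|)$. The new data satisfy
$$M=-s,\qquad \Delta\to1,\qquad u-u(z_l)\to\operatorname{Re}s,$$
with all derivatives on compact sets. The two points stay in $|s|\le3$.

If $u(z_l)\to\pm\infty$ along a subsequence, then $\zeta\to-s\pm1$ in $C^1$. So $\zeta$ is eventually injective on this disc, a contradiction.

Otherwise, after passing to a subsequence and translating $s$ and $\zeta$, the maps converge smoothly to the peach front
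$$s\mapsto(\tanh\sigma-s,\ \operatorname{sech}\sigma),\qquad\sigma=\operatorname{Re}s.$$
This map is injective, and is an immersion off $\sigma=0$. So, along a subsequence, our two points converge to a common point of the line $\sigma=0$.

On a fixed neighbourhood of that point, $(\sigma,\operatorname{Im}\zeta)$ are coordinates for all large $l$. The two points are the endpoints of a short segment on which $\operatorname{Im}\zeta$ is constant. On this segment, the real part of (3) reads
$$d\operatorname{Re}\zeta=g\,dh,\qquad g=\sinh u/\cos y.$$
Smooth convergence gives $g_\sigma>0$ and $h_{\sigma\sigma}<0$ there. Both $h$ and $\operatorname{Re}\zeta$ take equal values at the endpoints. So $h_\sigma$ vanishes at an interior point $\sigma_0$, and
$$\int\big(g-g(\sigma_0)\big)h_\sigma\,d\sigma=0.$$
But the integrand is negative for $\sigma\ne\sigma_0$, a contradiction. ∎

## 4. Asymptotics of irregular ends

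Let $f$ be tame and irregular. Write $\omega=\hat\omega\,dz$ and $Q=\hat Q\,dz^2$, and let $'=d/dz$. The function $b=\hat\omega'/\hat\omega$ is meromorphic, because $\hat\omega^2=e^{2\Phi}\hat Q$.

The rows of $\mathcal E$ have the form $(X,X'/\hat\omega)$, where $X''-bX'=\hat QX$. Substituting $X=\hat\omega^{1/2}Y$ gives
$$Y''=qY,\qquad q=\hat Q-\tfrac12b'+\tfrac14b^2. \tag{6}$$
Here $G=Y_1/Y_2$ is a quotient of solutions, so $S(G)=-2q\,dz^2$.

Suppose $q$ had at most a double pole. Then the solutions would grow at most polynomially. The single-valued functions $Y_2^2=-1/G'$ and $Y_1Y_2=-G/G'$ would be meromorphic. So would be $G$, $2CD=(Y_2^2)'+bY_2^2$, and $G_*=G-1/(CD)$. This contradicts irregularity. Hence $q$ has a pole of order $N+2$ with $N\geq1$.

Call a holomorphic function on a sector *expandable* if it has an asymptotic Laurent series in $z^{1/2}$ with finitely many negative powers. Such series can be differentiated termwise.

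We use the classical asymptotic existence theorem [W, Theorem 12.3]. For a meromorphic linear system of Poincaré rank $N$ whose leading matrix has distinct eigenvalues, the formal fundamental solution is the asymptotic expansion of a true one on every sector of opening less than $\pi/N$.

**Lemma 6.** On $S_j$, equation (6) has solutions $Y_\pm=(w')^{-1/2}e^{\pm w/2}F_\pm$, where $F_\pm$ are expandable and tend to $1$.

*Proof.* The Liouville substitution $Y=(w')^{-1/2}\tilde Y$ gives $\tilde Y_{ww}=(\frac14+z^Ng(z))\tilde Y$, with $g$ holomorphic at $0$. Its formal solutions are $e^{\pm w/2}$ times power series in $z^{1/2}$ with constant term $1$.

The theorem, applied in the variable $z^{-1/2}$, realizes them on every $\psi$-interval of length less than $\pi$. Suppose the interval contains $j\pi+\frac\pi2$ in its interior. Each of the two solutions is recessive on one side of this direction, so it is uniquely determined by its expansion. The solutions for all such intervals therefore coincide, and these intervals cover $S_j$. ∎

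The Wronskian $Y_-Y_+'-Y_-'Y_+$ is constant and tends to $1$. After an isometry we may therefore take $A=\hat\omega^{1/2}Y_-$ and $C=\hat\omega^{1/2}Y_+$. This is the normalization in Theorem 3.

The functions $\ell_-=A'/A$ and $\ell_+=C'/C$ are expandable. Their series are nonzero, because both solve $\ell'+\ell^2-b\ell=\hat Q\not\equiv0$. We have
$$G=e^{-w}\frac{F_-}{F_+},\qquad G_*=G\,\frac{\ell_-}{\ell_+},\qquad e^W=e^w\,\frac{2F_+^2\ell_+}{w'},\qquad e^{2U}=e^{2\Phi}\frac{\hat Q}{\ell_+^2}. \tag{7}$$
In particular,
$$W-w\ \text{ and }\ U-\Phi\ \text{ are } O(\log|w|),\text{ and their $w$-derivatives are }O(1/|w|). \tag{8}$$

By (7), $G$ and $G_*$ both tend to $0$ in $V_j$ and to $\infty$ in $V_{j+1}$. So does $f$, which lies on the geodesic joining them. This gives the points $P_j\neq P_{j+1}$. Since $f$ is single-valued, $P_{j+N}=P_j$, which forces $N\ge2$.

**Proof of Theorem 3(a).** Here $b=O(1/z)$, so $\hat Q\sim\frac14w'^2$ and $\ell_\pm\sim\pm\frac12w'$. By (7),
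$$W=w+o(1),\qquad u=\varphi+o(1),\qquad K=\frac{\ell_++\ell_-}{\ell_+-\ell_-}\to0.$$
Now (1) gives the stated formulas.

The distance from $f$ to the geodesic $P_jP_{j+1}$ is $\operatorname{arsinh}(|\zeta|/h)$, which tends to $|\varphi_0|$. Finitely many closed subsectors of the $S_j$ cover the end. This proves properness when $\varphi_0=\pm\infty$. Otherwise it shows that the accumulation set lies in the union of the cylinders.

Conversely, along $w=w_0+2\pi il$, as $l\to+\infty$,
$$f\to\big(e^{-w_0}\tanh\varphi_0,\ e^{-\operatorname{Re}w_0}\operatorname{sech}\varphi_0\big).$$
As $w_0$ ranges over $\mathbb C$, these limits fill the cylinder, or a dense subset of $\partial H^3$ if $\varphi_0=\pm\infty$. ∎

**Proof of Theorem 3(b).** For any irregular end of finite type, $K$ and $k$ are expandable and tend to $0$. By (2),
$$k=K-K_W,\qquad \Phi_W=k+\frac{k_W}{1-k^2}.$$
The operator $d/dW$ strictly raises the order of a series. So, if $\Phi$ is not constant,
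$$K\sim k\sim\Phi_W. \tag{9}$$

In the incomplete case, $\varphi_0=0$ and $\Phi-\Phi(0)\sim cw^{-\beta}$. By (2) and (9), both $K$ and $u-\varphi$ are $O(|w|^{-1-\beta})$. The claims follow from (a) and from $\zeta/h=e^{-iy}(\sinh u+K\cosh u)$. ∎

**Proof of Theorem 3(c).** The formula for $L=x+\log\cosh u$ follows from (8). By (1),
$$\zeta=\frac{e^{2u}G+G_*}{e^{2u}+1}.$$
The ratios $(G_*/G)^{\pm1}$, their $w$-derivatives, and $dU/dw$ are bounded by powers of $|w|$. So for large $\Lambda$, $\zeta/G\to1$ in $C^1$ where $\varphi\ge\Lambda\log|w|$. Likewise $\zeta/G_*\to1$ in $C^1$ where $\varphi\le-\Lambda\log|w|$.

The assertions about $Z$ now follow from (7). The one about $R$ follows from $R=L-\operatorname{Re}Z$. ∎

## 5. The involute

**Proof of Theorem 3(d).** By (8), $k=k_1+ik_2\to\kappa$ and $\Phi_W\to\kappa$. Expandability gives $k_W\to0$ and $\Phi_{WW}/\Phi_W\to0$. We work in $W$-discs of fixed radius about $p$. On them $\Phi_W=\Phi_W(p)(1+o(1))$.

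Consider the vector field
$$\mathsf X=\partial_y+\chi\,\partial_x,\qquad \chi=\frac{Tk_2}{1+Tk_1}.$$
It satisfies $\mathsf Xh=0$, and both $\chi$ and $\nabla\chi$ tend to $0$. Parametrize the slice through $p$ by its flow, so that $y=y(p)+t$. Using (3), and then $e^{2\varphi}=\frac{1+T}{1-T}\left|\frac{1+k}{1-k}\right|$, we get
$$\frac{ie^{iy}\,\mathsf X\zeta}{h\cosh u}=\frac{T(1+|k|^2)+k_1(1+T^2)}{1+Tk_1}=\frac{(1-T)^2|1-k|^2}{4(1+Tk_1)}\,(e^{4\varphi}-1). \tag{10}$$

Put $E=\mathsf X\varphi=\operatorname{Re}\big((i+\chi)\Phi_W\big)$. Then $E\to0$ and $\nabla E=o(|\Phi_W|)$.

At a singular point, (10) shows that $df(\mathsf X)=0$. So $d\tau(\mathsf X)$ is purely imaginary by (5). Choosing the sign so that $d\tau=\sqrt{1-k^2}\,dW$, we obtain at singular points
$$E=-\sqrt{1-\kappa^2}\;\eta\,(1+o(1)).$$
A singular point $p^*$ at bounded $W$-distance from $p$ satisfies $z(p^*)/z(p)\to1$, so it lies on the same arc. By (4), $E(p)\neq0$ and $E(p^*)=E(p)(1+o(1))$.

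The gradient of $\varphi$ is almost constant on our discs, with length $|\Phi_W|$. So any point of such a disc is within distance $2|\varphi|/|\Phi_W(p)|=O(1)$ of a singular point $p^*$. Hence
$$E=E(p)(1+o(1))+o(|\varphi|).$$
Along the slice, $d\varphi/dt=E$ and $\varphi=0$ at $t=0$. Gronwall's inequality gives $\varphi=E(p)(t+o(1))$ for bounded $t$. In particular $\varphi\to0$, so $T\to-\kappa$ by (2). Substituting in (10),
$$\frac{d\zeta_p}{dt}=\lambda_p\big(te^{-it}+o(1)\big),\qquad \lambda_p=i(1-\kappa^2)e^{-iy(p)}h(p)\eta(p).$$
Since $te^{-it}$ is the derivative of $e^{-it}(1+it)$, the convergence follows.

In case (b), $d\Phi/d\tau\sim-\beta cw^{-1-\beta}$, and $cw^{-\beta}$ is asymptotically imaginary along the edge. So $|\eta|\sim\beta|c||w|^{-1-\beta}\cos\psi_0$, while $L\sim|w|\cos\psi_0$. This gives the last formula. ∎

## 6. Tame irregular ends are not embedded

By Proposition 5 and the quoted results on regular ends of finite type, Theorem 4 reduces to the statement in this heading. Suppose that $f$ is tame, irregular and injective. We use the notation of §4, with $Z=-\log\zeta$ and $R=\log(|\zeta|/h)$. Two points with equal $R$, whose values of $Z$ differ by a multiple of $2\pi i$, have the same image.

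### Three obstructions to injectivity

**(O1)** *For some real $c\ne\pm1$ we have $(1-c^2)\,d\Phi^2=4c^2Q$, and $\xi=2\int\sqrt{Q/(1-c^2)}$ satisfies $\xi\sim\pm w$.*

The pair $(Q,\Phi)$ determines a front up to congruence. By (2), $f$ is congruent to the front (1) with $W=\pm\xi$, $K=c$ and $U=cW+\text{const}$. This front is $2\pi i$-periodic in $\xi$, so $f$ is not injective.

**(O2)** *On $V_j$ we have $dZ=dw+o(|dw|)$ and*
$$R(Z+2\pi i)-R(Z)=-2\pi\operatorname{Im}(aZ^{-1-\beta})+o(|Z|^{-1-\beta}), \tag{11}$$
*where $a\ne0$, and either $\beta>0$, or $\beta=0$ and $a\notin i\mathbb R$.*

The first condition makes $Z$ a coordinate on closed subsectors. The argument of $aZ^{-1-\beta}$ sweeps an open interval of length $(1+\beta)\pi$, which contains a multiple of $\pi$. So the left side of (11) changes sign on each large arc $|Z|=\text{const}$. Its zeros give self-intersections.

**(O3)** *The end has infinite type. There are $\nu>0$ and points $w_t$ in a closed subsector of $S_j$, with $|w_t|\asymp t\to\infty$, such that*
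$$t^{-\nu}\varphi\big(w_t+its+O(\log t)\big)\to g(s)$$
*uniformly for small real $s$, where $g$ is smooth and has a simple zero at $0$.*

Let $s$ stay away from $0$. By Theorem 3(c) and the contraction principle, the equation $Z(w)=w_t+its$ has a solution $w=w_t+its+O(\log t)$, continuous in $s$. At this solution $t^{-\nu}R\to|g(s)|$.

Fix a small $\varepsilon>0$ and integers $l=l(t)$ with $2\pi l/t\to3\varepsilon$. For $s\in[-2\varepsilon,-\varepsilon]$,
$$t^{-\nu}\big(R(Z)-R(Z+2\pi il)\big)\to|g(s)|-|g(s+3\varepsilon)|.$$
The limit is positive at $-2\varepsilon$ and negative at $-\varepsilon$. Again there is a self-intersection.

### Case 1: complete ends

Here $\varphi_0\ne0$. If $\Phi$ is constant, (O1) applies with $c=0$. Otherwise (9) gives $k\sim K\sim a'W^{-1-\beta}$ for some $a'\neq0$ and $\beta\geq0$. If $\beta=0$, then $a'$ is real, because the residue of $d\Phi$ is real. We have
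$$Z=W-\log(K+T),\qquad R=\log|\sinh u+K\cosh u|.$$
Hence $dZ=dw+o(|dw|)$ and
$$dR=\coth\varphi_0\,\operatorname{Re}(k\,dW)+o(|k\,dW|),$$
where $\coth(\pm\infty)=\pm1$. So (O2) applies.

### Case 2: incomplete ends with $d\Phi/dw\to\kappa\in(-1,1)$

By injectivity no singular arc is mapped to a point, so Theorem 3(d) applies. The involute $e^{-it}(1+it)$ takes the same value at $\pm t_0$, where $\tan t_0=t_0$ and $\pi<t_0<\frac{3\pi}2$. The crossing is transversal, since $\sin2t_0\ne0$. It therefore persists under $C^1$ approximation, a contradiction.

Cases 1 and 2 cover finite type. For infinite type, write $\Phi\sim cw^\gamma$. Case 2 covers $\gamma<1$, and also $\gamma=1$ with $c\in(-1,1)$.

### Case 3: $\gamma>1$, or $\gamma=1$ and $c\notin\mathbb R$

There is $w_0$ with $\operatorname{Re}w_0>0$ and $\operatorname{Re}(cw_0^\gamma)=0$. Apply (O3) with $w_t=tw_0$, $\nu=\gamma$ and $g(s)=\operatorname{Re}\big(c(w_0+is)^\gamma\big)$. The zero is simple, because $|g'(0)|=\gamma|cw_0^\gamma|\operatorname{Re}(1/w_0)\ne0$.

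In the two remaining cases, $\gamma=1$ and $c$ is real with $|c|\ge1$. Then $N=2n$ is even, so $d\Phi-c\,dw$ is meromorphic at $0$. It does not depend on $j$, since $c$ and $w$ both change sign from one sector to the next.

### Case 4: $d\Phi-c\,dw$ has a pole of order $n'+1\ge2$

Here $n'<n$. The leading term of $\operatorname{Re}(\Phi-cw)$ vanishes in only $2n'<N$ directions. So we can choose $j$ such that it does not vanish in the direction $\psi=j\pi+\frac\pi2$. With $\nu=n'/n$ and a real $c'\ne0$,
$$\varphi=c\operatorname{Re}w+c'(\operatorname{Im}w)^\nu(1+o(1))\qquad\text{as }\arg w\to\tfrac\pi2 .$$
Apply (O3) with $w_t=it-c't^\nu/c$ and $g(s)=c'\big((1+s)^\nu-1\big)$.

### Case 5: $d\Phi-c\,dw$ has at most a simple pole

Choose $j$ with $c\ge1$, and rotate $z$ so that $j=0$. Put $\xi=-\log G=w+o(1)$, and define $H$ by $\omega=e^{c\xi+H}d\xi$. From $dG=-\omega/C^2$, $D=dC/\omega$ and $\theta=dD/C$ we get
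$$C=e^{((1+c)\xi+H)/2},\qquad D=\tfrac12(1+c+H_\xi)\,e^{((1-c)\xi-H)/2}, \tag{12}$$
$$4Q=\big(1-(c+H_\xi)^2+2H_{\xi\xi}\big)d\xi^2,\qquad dH=d\Phi-c\,d\xi+\tfrac12\,d\log(Q/d\xi^2). \tag{13}$$
The last identity shows that $H_\xi$ is expandable and is $O(1/\xi)$.

Suppose its series is zero. Then $c\neq1$, because $Q\not\equiv0$. By (13), the meromorphic function $d\Phi^2/(4Q)$ has the constant series $c^2/(1-c^2)$. It therefore equals this constant, and (O1) applies.

So $H_\xi\sim a\xi^{-1-\beta}$ with $a\ne0$ and $\beta\ge0$. On closed subsectors of $V_0$, $u$ is positive and comparable to $|w|$. Hence $Z-\xi$, its differential, and $R-\operatorname{Re}(c\xi+H)$ are exponentially small there. Thus (11) holds, and (O2) applies unless
$$H_\xi\sim-i\alpha/\xi,\qquad \alpha\in\mathbb R\setminus\{0\}.$$

Assume this. Replacing $\mathcal E(z)$ by its mirror image $\overline{\mathcal E(\bar z)}$ conjugates all the series, so we may take $\alpha>0$. Integrating the expansion gives
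$$\operatorname{Re}H=\alpha\arg\xi+a_0+o(1),\qquad a_0\in\mathbb R. \tag{14}$$
We show that $f$ crosses a surface on which its own sheets accumulate.

*The limit surface.* By (12) and (14), as $l\to+\infty$ the maps $\xi\mapsto f(\xi+2\pi il)$ converge locally uniformly. The limit is the rotational front $f_\infty$ given by $G=e^{-\xi}$ and $H\equiv a_0+\alpha\pi/2$. For this front, $K=c$ and $u=cx+\text{const}$.

Put $s_1=\log(|\zeta|^2+h^2)$ and $s_2=\arg\zeta$. On $f_\infty$, formula (1) gives $s_2=-y$ and
$$s_1=-2x+\log(1+2cT+c^2),\qquad \frac{ds_1}{dx}=-\frac{2(1+cT)^2}{1+2cT+c^2}.$$
So $s_1$ is strictly decreasing in $x$. Hence $f_\infty$ is a local homeomorphism onto a continuous graph $\Sigma=\{R=\sigma(s_1)\}$.

If $c>1$, then $\Sigma$ bounds an open solid of revolution $\Omega=\{R<\sigma(s_1)\}$, whose only ideal points are $0$ and $\infty$. If $c=1$, then $(|\zeta|^2+h^2)/h$ is constant on $\Sigma$. So $\Sigma$ is the boundary of a horoball $\Omega$ at $0$, with its top point removed. In that case we use injectivity to shrink the end so that $f$ omits the top point.

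*The end has points inside $\Omega$.* On $\Sigma$ we have $R+\frac c2s_1\to a_0+\alpha\pi/2$ as $s_1\to-\infty$. On $f$, as $\xi\to+\infty$ along the real axis, the same quantity tends to $a_0$ by (14). These points therefore lie in $\Omega$.

*The end has points outside $\overline\Omega$.* For $c=1$, take points tending to $P_1$. For $c>1$, it suffices to find a vertex $P_i\notin\{0,\infty\}$.

Suppose there is none. Then every normalizing isometry in §4 preserves $\{0,\infty\}$. By (7), $d\xi=-dG/G$ is then meromorphic at $0$, and so is $dH$. The function $\operatorname{Re}H=\log|\omega/d\xi|+c\log|G|$ is single-valued, so $dH$ has real residue. But $H_\xi\sim-i\alpha/\xi$ and $\xi\sim z^{-n}$ give the residue $in\alpha$, a contradiction.

*No open subset of the end is mapped into $\Sigma$.* For $c=1$ this would give $Q\equiv0$. For $c>1$ it would give $G_*/G\equiv\big(\frac{c-1}{c+1}\big)^{\pm1}\neq1$. That is impossible, because $G$ and $G_*$ both tend to the third vertex $P_i$ in $V_i$.

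*Conclusion.* The preimages of $\Omega$ and of $H^3\setminus\overline\Omega$ are nonempty open sets with dense union. By connectedness their closures share a point $p$, and $f(p)\in\Sigma$. So there are paths $\Gamma$, arbitrarily close to $p$, joining one preimage to the other.

Near $f(p)$ use the topological coordinates $(s_1,s_2,R-\sigma(s_1))$. Parametrize the sheets $f(\,\cdot+2\pi il)$ by a local inverse of $f_\infty$. On a small square centred at $f(p)$, they converge uniformly to $(s_1,s_2)\mapsto(s_1,s_2,0)$.

Choose $\Gamma$ so that $f\circ\Gamma$ stays over the interior of the square. Its last coordinate has opposite signs at the two endpoints. Apply the Poincaré–Miranda theorem to the difference of a sheet and this path, on the product of the square with an interval. It shows that $f\circ\Gamma$ meets the $l$-th sheet for all large $l$. The domains of these sheets tend to the puncture, so they are eventually disjoint from $\Gamma$. This contradicts injectivity and proves Theorem 4. ∎

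## 7. Examples and scope

Formula (1) shows that all three new classes occur. In each example below, $Q$ has a pole of order at least $4$. Weak completeness then follows from $|\omega|^2+|\theta|^2\ge2|Q|$.

- The data $M=z^m$, $\Delta=\frac mnz^{m+n}$, $U=z^{-n}$ give regular ends of infinite type for all $m,n\geq1$. For $m=1$ they are properly embedded, with $2n$ cuspidal edges.
- For integers $d\geq1$ and $s\neq0$, the data $W=z^{-d}$, $K=2z^{d+s}$, $U=-\frac{2d}{s}z^s-2z^{d+s}$ give irregular ends with $N=2d$ and $n=|s|$. They are incomplete of finite type if $s>0$, and of infinite type if $s<0$.

Tameness cannot simply be omitted from Theorem 1. For any entire function $\Phi(s)$, the forms $\omega=e^{\Phi}ds$ and $\theta=e^{-\Phi}ds$ define a weakly complete end at $s=\infty$. For $\Phi=e^s$ it has infinitely many singular curves. Nothing is claimed here about ends that are not tame.

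## References

- **[CMM]** A. V. Corro, A. Martínez, F. Milán, *Complete flat surfaces with two isolated singularities in hyperbolic 3-space*, arXiv:0905.2371.
- **[GM]** S. Gupta, M. Mj, *Meromorphic projective structures, grafting and the monodromy map*, arXiv:1904.03804.
- **[GMM]** J. A. Gálvez, A. Martínez, F. Milán, *Flat surfaces in the hyperbolic 3-space*, Math. Ann. 316 (2000), 419–435.
- **[KRSUY]** M. Kokubu, W. Rossman, K. Saji, M. Umehara, K. Yamada, *Singularities of flat fronts in hyperbolic space*, Pacific J. Math. 221 (2005), 303–351.
- **[KRUY1]** M. Kokubu, W. Rossman, M. Umehara, K. Yamada, *Flat fronts in hyperbolic 3-space and their caustics*, arXiv:math/0511012.
- **[KRUY2]** M. Kokubu, W. Rossman, M. Umehara, K. Yamada, *Asymptotic behavior of flat surfaces in hyperbolic 3-space*, arXiv:0708.0300.
- **[KSY]** T. Koike, T. Sasaki, M. Yoshida, *Asymptotic behavior of the hyperbolic Schwarz map at irregular singular points*, Funkcial. Ekvac. 53 (2010). Cited from memory; not used in the proofs.
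- **[KUY]** M. Kokubu, M. Umehara, K. Yamada, *Flat fronts in hyperbolic 3-space*, Pacific J. Math. 216 (2004), 149–175.
- **[SY]** T. Sasaki, M. Yoshida, *Hyperbolic Schwarz maps of the Airy and the confluent hypergeometric differential equations and their asymptotic behaviors*, J. Math. Sci. Univ. Tokyo 15 (2008), 195–218.
- **[W]** W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations*, Interscience, 1965.
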